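\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BK}{\mathbb K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\J}{\mathsf J}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lc}{\mathrm{lc}}
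\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\inva}{\mathrm{inv}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Generators for the Donaldson--Thomas theory of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The descendent integrals on a moduli space of sheaves on a Fano 3-fold form an element of the Lie algebra attached to Joyce's vertex algebra. We find generators from which all these elements are obtained by wall-crossing. On every Fano 3-fold the moduli of ideal sheaves suffice, and so do the moduli of stable pairs. This proves, for the anticanonical polarization, Joyce's prediction that the invariants in any rank are determined by rank 1. In Picard rank 1 we reduce the theory further, to line bundles and Bridgeland moduli stacks in the Kuznetsov component. For $\BP^3$ this computes the descendent invariants in every rank as finite sums of explicit residues.
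\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth Fano 3-fold, polarized by the primitive class $H$ with $-K_X=\iota H$. The moduli spaces $M_\alpha$ of Gieseker semistable sheaves on $X$ carry virtual classes in every rank, and integrating descendents against them gives the Donaldson--Thomas invariants of $X$. In rank 1 these count curves; in higher rank few of them are known. Following Joyce \cite{Jo} and Bojko--Lim--Moreira \cite{BLM}, we record all descendent integrals on $M_\alpha$ in one element $[M_\alpha]^{\inva}$ of a Lie algebra $\check V_0$, and we ask which of these elements generate the others.

\begin{thm}[=Theorem \ref{thm:rank}]\label{A}
Let $X$ be any smooth Fano 3-fold. Together with the classes $e^{\pm[\CO(k)]}$, $k\in\BZ$, each of the following collections generates the same Lie subalgebra of $\check V_0$:
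\begin{enumerate}
\item the classes $[M_\alpha]^{\inva}$ of semistable sheaves of dimension at least 2 and any rank;
\item the classes $[M_\alpha]^{\vir}$ of torsion-free sheaves of rank 1;
\item the stable pair classes.
\end{enumerate}
\end{thm}

The proof is a recursion with numerical coefficients. It writes every descendent integral on $M_\alpha$, odd insertions included, as a polynomial in rank 1 invariants, and also as a polynomial in stable pair invariants. Hence Gromov--Witten theory determines the invariants in all ranks whenever the descendent GW/PT correspondence holds, for instance when $X$ is toric \cite{PP}.

In Picard rank 1 the curve counts can themselves be reduced. Consider the Kuznetsov component
\[\CK=\langle\CO,\CO(1),\dots,\CO(\iota-1)\rangle^\perp\subset D^b(X).\]

\begin{thm}[=Theorem \ref{thm:ku}]\label{B}
Let $X$ have Picard rank 1. The $K$-theoretic classes of the moduli spaces in Theorem \ref{A} are Lie polynomials in the classes of shifted line bundles and in twists of the classes of Bridgeland moduli stacks of objects of $\CK$.
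\end{thm}

The $K$-theoretic classes are those of Karpov--Moreira \cite{KM1}, and they determine the descendent integrals. When $\CK$ is simple enough, the generators are known.

\begin{thm}[=Theorem \ref{thm:examples} and Corollary \ref{cor:vir}]\label{C}
The classes in Theorem \ref{A} are Lie polynomials
\begin{enumerate}
\item in the elements $e^{\pm[\CO(k)]}$ if $X=\BP^3$, given by an explicit finite recursion;
\item in classes of exceptional objects if $X$ is a quadric or the del Pezzo 3-fold $V_5$;
\item in the $e^{\pm[\CO(k)]}$ and classes of moduli of semistable sheaves on a genus 2 curve if $X=V_4$ is an intersection of two quadrics.
\end{enumerate}
In particular, on these 3-folds they satisfy the Virasoro constraints.
\end{thm}

\subsection{History}\hfill

\noindent\textbf{Rank reduction.}
On Calabi--Yau 3-folds, where the invariants are numbers, Feyzbakhsh and Thomas reduced rank $r$ to rank 0 \cite{FT0} and rank 0 to rank 1 \cite{FT1}. Joyce constructed the classes $[M_\alpha]^{\inva}$ for Fano 3-folds and predicted a reduction to rank 1 for them \cite[Section 7]{Jo}. Bojko, Lim and Moreira used rank reduction to prove Virasoro constraints on curves and surfaces, and asked for corresponding techniques on Fano 3-folds \cite{BLM}. The wall-crossing formula needed for complexes was proved by Karpov and Moreira \cite{KM1}, and we rely on it throughout.

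The closest earlier result is also theirs. In \cite{KM2} they reduce integrals of descendents with algebraic insertions on a Fano 3-fold to sheaves of rank 0 and dimension 2. Theorem \ref{A} goes on to rank 1. Our proof uses the Joyce--Song wall as Feyzbakhsh and Thomas do, but we prove all the estimates we need.

\noindent\textbf{Exceptional objects and scattering.}
Bousseau \cite{Bou} computed the Betti numbers of moduli of sheaves on $\BP^2$ from a scattering diagram whose initial rays are line bundles. Quiver descriptions were applied to descendents on del Pezzo surfaces in \cite{Boj,LM}. On $\BP^3$ the Beilinson algebra has global dimension 3, so its moduli of modules need not have virtual classes, and a path of stability conditions must be chosen with care. We use C.~Li's parametrization of stability by three real numbers \cite{Li25}. He suggested there that it might extend Bousseau's construction to 3-folds. Some rank 2 invariants of toric 3-folds were computed by localization in \cite{GKY}. Virasoro constraints for stationary descendents of stable pairs on toric 3-folds were proved in \cite{MOOP} through Gromov--Witten theory.

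\subsection{Descendents and Joyce's vertex algebra}
Let $\mathbb D^X_\alpha$ be the descendent algebra of \cite{BLM}. The sum $V_\bullet$ of the graded duals of these algebras is the lattice vertex superalgebra of the form $\chi_{\sym}(\alpha,\beta)=\chi(\alpha,\beta)+\chi(\beta,\alpha)$. Integration of descendents is a homomorphism from Joyce's vertex algebra to $V_\bullet$, by the computation in \cite[Section 4.2]{BLM}. We always pass to the image in $V_\bullet$.

The Lie algebra is $\check V_0=V_2/TV_0$. For $\alpha\neq0$, an element of its $\alpha$-component is a linear form on the weight 0 descendents of complex degree $1-\chi(\alpha,\alpha)$. The bracket is an explicit residue. An exceptional object $E$ has a point as moduli space, with class $e^{[E]}\in\check V_0$.

Let $P$ be a moduli space of stable pairs \cite{PT} with universal complex $\mathbb I$, and let $L$ be a line bundle on $X$. The family $L\otimes\mathbb I^\vee[1]$ and the class $[P]^{\vir}$ define an element of $\check V_0$, which we call a \emph{stable pair class}. It carries the same information as the descendent integrals of $P$.

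\subsection{Proof of the theorems}
A triple $t=(t_1<t_2<t_3)$ defines an abelian category $\CP_t$ of Bridgeland semistable objects on which $\Ext^3$ vanishes. We move $t$ in three ways.
\begin{enumerate}
\item[(i)] Near $t_1=-\infty$ we increase $t_3-t_2$. This leads from an empty moduli space, across a Joyce--Song wall, to sheaves and stable pairs. An $\mathfrak{sl}_2$ argument removes the Joyce--Song bracket and gives Theorem \ref{A}.
\item[(ii)] We bring the three $t_j$ together. Serre duality then puts $\CP_t$ inside a twist of $\CK$, unless $[t_1,t_3]$ contains an integer. For $\BP^3$ nothing more is needed.
\item[(iii)] To treat that exception we leave the space of triples, by a deformation modelled on the variation of stability for pairs on curves \cite{Th}. This gives Theorem \ref{B}.
\end{enumerate}

\subsection{Notation and conventions}
We work over $\mathbb C$. The letters $\alpha,\beta,\pi$ denote classes in the numerical Grothendieck group $K(X)$. A \emph{Lie polynomial} is a finite rational linear combination of iterated brackets. A \emph{slice} is the category of semistable objects of one phase. A class $\beta\ne0$ is a \emph{summand} of $\alpha$ in a slice if $\beta$ and $\alpha-\beta$ are classes of its objects. Inequalities between triples are coordinatewise.

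\subsection{Future directions}
We treat only the anticanonical polarization. Outside the cases of Theorem \ref{C}, the generators in Theorem \ref{B} are $K$-theoretic, since their homological versions are conjectural in general \cite{KM1}. For $\iota=1$ the category $\CK=\CO^\perp$ may contain further exceptional bundles, which we do not remove. Doing so would add $V_{22}$ to Theorem \ref{C}.

\section{Stability conditions}

This section collects known results in the form in which we use them.

\subsection{Classes as linear forms on cubics}
For $y\in\BR$ let $\Coh^y$ be the tilt of $\Coh(X)$ at slope $y$, and put $\ch^y=e^{-yH}\ch$. For $w>0$, tilt stability on $\Coh^y$ is given by the slope
$\nu_{w,y}=(H\ch_2^y-\tfrac{w^2}2H^3\ch_0)/H^2\ch_1^y$; see \cite{BMT}.
By \cite[Theorem 1.1]{BMSZ} there is a 1-cycle $\Gamma$ with $\Gamma H\geq0$ such that
\begin{equation}\label{BG}
\ch_3^y(E)\leq\Gamma\ch_1^y(E)+\tfrac{w^2}6H^2\ch_1^y(E)
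\end{equation}
for every $\nu_{w,y}$-semistable $E$ of slope 0. In Picard rank 1 we take $\Gamma=0$, by \cite{Ma14,Sch,Li19}. In general, \cite[Theorem 3.5]{BMS} and the Hodge index theorem bound the norm of $\ch_1^y(E)$ by a fixed multiple of $H^2\ch^y_1(E)$. So we may take $\Gamma=CH^2-\td_2(X)$ with $C$ a large rational number. Put
\[\gamma=\frac{\Gamma H}{H^3},\qquad \widetilde\ch=\ch\cdot\big(1-\Gamma-\tfrac\gamma2H^2\big),\qquad v_j=j!\,\frac{H^{3-j}\widetilde\ch_j}{H^3},\qquad \Delta=v_1^2-v_0v_2 .\]
The vector $v=(v_0,\dots,v_3)$ takes values in a lattice, and $v_0$ is the rank. Since $\widetilde\ch$ is $\ch\cdot\td(X)$ times a power series in $H$, Gieseker stability is given by the lexicographic order on $(v_1,v_2,v_3)/v_0$ in dimension 3 and on $(v_2,v_3)/v_1$ in dimension 2.

We view a class $\alpha$ as the linear form on polynomials of degree at most 3 with $\langle\alpha,x^j\rangle=v_j(\alpha)$. Then $\langle\alpha(k),f(x)\rangle=\langle\alpha,f(x+k)\rangle$. Write $\ev_p$ for evaluation at $p$ and $\lc$ for the coefficient of $x^3$. When $\Gamma=0$, the class of $\CO(k)$ is $\ev_k$.

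For $p<q$, let $\CT_{p,q}$ be the category of $\nu_{w,y}$-semistable objects of slope 0, where $y=\frac{p+q}2$ and $w^2=\frac{(q-p)^2}4+3\gamma$. Its objects satisfy
\[\langle E,(x-p)(x-q)\rangle=0,\qquad \Delta(E)\geq0,\qquad \langle E,(x-y)(x-p)(x-q)\rangle\leq0,\]
the last inequality being \eqref{BG}. These are the inequalities required in \cite{BMS}, with $\widetilde\ch$ in place of $\ch$.

\subsection{Bridgeland stability}
Let $\mathfrak S$ be the connected space of pairs $(z,\varphi)$, where $z$ is a complex cubic whose three zeros lie in the open upper half-plane and $\varphi\colon\BR\to\BR$ is continuous with $z(x)\in\BR_{>0}e^{i\pi\varphi(x)}$. The function $\varphi$ is increasing and $\varphi(+\infty)-\varphi(-\infty)=3$.

\begin{theorem}[{\cite[Section 8]{BMS}, \cite{BMSZ}}]\label{thm:BMS}
The space $\mathfrak S$ parametrizes a continuous family of Bridgeland stability conditions $\sigma=(Z,\CP_\sigma)$ with $Z=\langle-,z\rangle$, satisfying the support property for $v$. Skyscraper sheaves are stable of phase $\varphi(+\infty)$. The family is compatible with rotation of phases, and $\otimes\,\CO(1)$ acts by translating $x$. If $\varphi(+\infty)=1$ and $\Im z=(x-p)(x-q)$, then $\CP_\sigma(0)$ consists of the extensions $F\to E\to Q[-1]$ with $F\in\CT_{p,q}$ and $Q$ a zero-dimensional sheaf.
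\end{theorem}

Let $\Stab^\circ$ be the component of the stability manifold containing $\mathfrak S$. For $\sigma\in\Stab^\circ$, the objects of a slice with fixed $v$ form an open substack of finite type in the stack $\mathcal M_X$ of perfect complexes \cite{PiT}; see \cite{BLMNPS} for modified Chern characters. This substack has a proper good moduli space, and Harder--Narasimhan filtrations give $\Theta$-stratifications \cite{AHLH,BLMNPS}.

\subsection{The categories $\CP_t$}
What follows is a special case of \cite{Li25}. Let
\[T=\{t\in\BR^3: t_1<t_2<t_3\},\qquad f_t=(x-t_1)(x-t_2)(x-t_3).\]
If $0<\varphi(+\infty)<1$, define $t\in T$ by $\varphi(t_j)=j-3$. Then $\Im z$ is a positive multiple of $f_t$, and we say that $\sigma$ \emph{lies over} $t$. By the Hermite--Biehler theorem, $g+if_t$ defines a point over $t$ exactly when the real polynomial $g$ satisfies
\begin{equation}\label{signs}
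g(t_1)>0,\qquad g(t_2)<0,\qquad g(t_3)>0.
\end{equation}
If $\varphi(+\infty)=1$ we put $t=(-\infty,p,q)$ and $f_t=(x-p)(x-q)$. The first condition in \eqref{signs} then reads $\lc(g)<0$.

These conditions are convex in $g$, and deforming $\Re Z$ alone does not change $\CP_\sigma(0)$, $\CP_\sigma(>0)$ or $\CP_\sigma(<0)$. So these categories depend only on $t$. We write them as $\CP_t$, $\CD_t^{>0}$, $\CD_t^{<0}$, use $\CD_t^{\geq0}$ and $\CD_t^{\leq0}$ likewise, and put $\CA_t=\CP_\sigma(0,1]$.

\begin{lemma}\label{lem:cone}
The class of an object of $\CP_t$ has the form
\[a_1\ev_{t_1}-a_2\ev_{t_2}+a_3\ev_{t_3}\quad\text{if }t\in T,\qquad a\,\ev_q-b\,\ev_p-c\,\lc\quad\text{if }t=(-\infty,p,q),\]
with $a_1,a_2,a_3\geq0$, respectively $a,b,c\geq0$.
\end{lemma}
\begin{proof}
The class vanishes on $f_t$ and is non-negative on every $g$ satisfying \eqref{signs}.
\end{proof}

Suppose that $t,t'\in T$ \emph{interlace}, meaning $t_1<t_1'<t_2<t_2'<t_3<t_3'$. Then
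\begin{equation}\label{pencil}
z=-f_{t'}+if_t
\end{equation}
lies over $t$, and its rotation $-iz$ lies over $t'$. In particular $\CP_{t'}=\CP_\sigma(\frac12)\subset\CA_t$.

\begin{lemma}\label{lem:ext}
If $t,t'\in T$ and $t'<t+\iota$, then $\Ext^k(E,F)=0$ for $k\geq3$ and all $E,F\in\CD_t^{\geq0}\cap\CD_{t'}^{\leq0}$. In particular this holds on $\CP_t$.
\end{lemma}
\begin{proof}
Subdivide the segment from $t'$ to $t+\iota$ so that consecutive points interlace. By \eqref{pencil} we get $\CD^{\geq0}_{t+\iota}\subset\CD_{t'}^{>0}$. Hence $F(\iota)\in\CD_{t'}^{>0}$, and $\Ext^k(E,F)^*=\Hom(F(\iota),E[3-k])=0$.
\end{proof}

\section{Wall-crossing}

\subsection{Invariant classes}
Call a slice of $\sigma\in\Stab^\circ$ \emph{admissible} if $\Ext^{\geq3}$ vanishes on it. Its moduli stacks are then quasi-smooth. Every $\CP_t$ with $t\in T$ is admissible.

Let $\BK$ be the rational $K$-homology of $\mathcal M_X^{\mathrm{rig}}$, with the $K$-Hall product $*$ of \cite{KM1} and its commutator bracket. We use the version based on topological $K$-theory \cite[Appendix]{KM1}, so that odd descendents are included. The product is defined using only direct sums, the $B\mathbb G_m$-action and the Ext complex. So it makes sense on $\mathcal M_X$, and identities proved in any heart can be pushed forward to $\BK$.

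In an admissible slice, virtual Euler characteristics on the stack of objects of class $\alpha\neq0$ define $\delta_\alpha\in\BK$. Karpov and Moreira put
\[\eps_\alpha=\sum_{\alpha_1+\dots+\alpha_l=\alpha}\frac{(-1)^{l-1}}l\,\delta_{\alpha_1}*\dots*\delta_{\alpha_l},\]
where the $\alpha_j$ are summands in the slice. This vanishes if the stack is empty. For the slice $\CP_t$ we write $\eps_\alpha(t)$. A \emph{homological lift} of an element of $\BK$ of class $\alpha\ne0$ is a homology class of complex degree $1-\chi(\alpha,\alpha)$ which, after adding terms of lower degree, computes it by the Riemann--Roch formula.

\subsection{The wall-crossing formula}
Let $\sigma'$ be close to $\sigma$, where closeness depends on $\alpha$. For each summand $\beta$ of $\alpha$ in $\CP_\sigma(0)$, the $\sigma'$-semistable objects of class $\beta$ and phase near 0 are the objects of $\CP_\sigma(0)$ that no subobject in $\CP_\sigma(0)$ destabilizes. We denote their invariant by $\eps_\beta(\sigma')$.

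\begin{theorem}[{Karpov--Moreira \cite[Theorems B--E, Section 8]{KM1}}]\label{thm:KM}\hfill
\begin{enumerate}
\item If $\CP_\sigma(0)$ is admissible and $\sigma'$ is close to $\sigma$, then
\begin{equation}\label{WC}
\eps_\alpha(\sigma')=\eps_\alpha(\sigma)+\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ l\geq2}}\tilde U(\underline\alpha;\sigma,\sigma')\,[\dots[\eps_{\alpha_1}(\sigma),\eps_{\alpha_2}(\sigma)],\dots,\eps_{\alpha_l}(\sigma)],
\end{equation}
and likewise with $\sigma,\sigma'$ exchanged. The $\tilde U$ are Joyce's combinatorial coefficients, and these formulae compose along paths.
\item A homological lift is unique as an element of $\check V_0$. A bracket of lifts is a lift of the bracket.
\item If there are no strictly semistable objects, the virtual class is a lift of $\eps_\alpha$. For Gieseker semistable sheaves and for representations of acyclic quivers, Joyce's class $[M_\alpha]^{\inva}$ is a lift of $\eps_\alpha$.
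\item If the objects of class $n[E]$ in the slice are the sums $E^{\oplus n}$ of an exceptional object, then $\eps_{n[E]}$ is the class of a point for $n=1$ and is zero for $n>1$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{KM1} are the properties recalled after Theorem \ref{thm:BMS}. Only finitely many classes occur in (1), so one may pass to nearby rational central charges and work in one noetherian heart. Part (4) follows from the comparison with Joyce--Song pairs in \cite{KM1}, as the pair space is empty for $n>1$.

\subsection{Flow trees}
Let $\sigma(u,s)$ be a smooth family in $\Stab^\circ$ over an open subset $\Omega$ of $[0,\infty)\times\BR$. Assume that its slices of phase 0 are admissible and that
\begin{equation}\label{monotone}
\partial_s\Im Z=-\Re Z .
\end{equation}
Near a point where $\beta$ is the class of a non-zero object of phase 0, the equation $\Im Z(\beta)=0$ defines a curve $s=s(u)$, the \emph{trajectory} of $\beta$.

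A \emph{flow tree} is a rooted tree in $\Omega$ with a class on each edge. An edge follows the trajectory of its class, with $u$ increasing, through points where the stack of that class is non-empty. At a vertex the incoming class is the sum of at least two outgoing ones. Suppose that for each $\beta$ we are given a closed set $\Omega_\beta\subset\Omega$ at which edges of class $\beta$ are stopped.

\begin{lemma}\label{lem:flow}
Suppose that all stopped flow trees starting with class $\alpha$ at $(0,0)$ stay in one compact subset of $\Omega$. Then $\eps_\alpha(\sigma(0,0))$ is a Lie polynomial in the elements $\eps_\beta(\sigma(u,s))$, where $(u,s)\in\Omega_\beta$ is the end of a leaf of class $\beta$ of such a tree.
\end{lemma}
\begin{proof}
Put $m=\Re Z$. By the support property, the class on an edge satisfies $\|v(\beta)\|\leq Cm(\beta)$, uniformly on the compact set. Hence $m\geq m_0>0$ on all edges and $ds/du$ is bounded. After enlarging $C$ we also have $|dm/du|\leq Cm$. If $u_1$ bounds $u$, then $M=e^{C(u_1-u)}m$ is at least $m_0$, additive at vertices and non-increasing along edges.

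Non-emptiness of the stack is a closed condition. Follow the trajectory of $\alpha$ until it reaches $\Omega_\alpha$, or else to a point just beyond its first interval of non-emptiness where the stack is empty. Cover this arc by finitely many neighborhoods on which \eqref{WC} holds. The values of $\eps_\alpha$ at the two ends then differ by finitely many brackets of at least two summands, taken at points of the arc. For each of these summands $M$ has dropped by at least $m_0$, and we conclude by induction.
\end{proof}

A family $t(u,s)$ in $T$ with all $\partial_st_j>0$ gives such a family of stability conditions: take $z=-\partial_sf_t+if_t$, which satisfies \eqref{signs} and \eqref{monotone}. Differentiating $\langle\beta,f_t\rangle=0$ and using Lemma \ref{lem:cone}, we find along each edge that
\begin{equation}\label{velocity}
\sum_{j=1}^3a_j\,|f_t'(t_j)|\,\frac{dt_j}{du}=0,\qquad a_j\geq0\text{ not all zero}.
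\end{equation}

\section{Rank reduction via wall-crossing}

In this section $X$ is any Fano 3-fold. We call two classes \emph{parallel} if their vectors $(v_0,v_1,v_2)$ are proportional.

\subsection{The curve of a class}
\begin{lemma}\label{lem:curve}
Let $\Delta(\alpha)\geq0$, and assume $v_0(\alpha)\neq0$ or $v_1(\alpha)>0$. For each $\ell>0$ there is a unique expression $\alpha=a\,\ev_q-b\,\ev_p-c\,\lc$ with $q-p=\ell$ and $a,b\geq0$. It satisfies
\begin{gather}
a-b=v_0,\qquad ab\,\ell^2=\Delta,\qquad v_1=v_0q+b\ell=v_0p+a\ell,\label{ab}\\
\frac{dp}{d\ell}=-\frac a{a+b},\qquad\frac{dq}{d\ell}=\frac b{a+b},\qquad\frac{dc}{d\ell}=\frac{\Delta}{a+b}.\label{ode}
\end{gather}
\end{lemma}
\begin{proof}
Evaluating on $1,x,x^2$ gives \eqref{ab}. This determines $a$ and $b$, and also $p$ and $q$ if $v_0\ne0$. If $v_0=0$ then $p+q=v_2/v_1$. For \eqref{ode}, differentiate the expression for $\alpha$ and evaluate on $(x-p)(x-q)$ and on $(x-p)^2(x-q)$.
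\end{proof}

We call $\ell\mapsto(p,q)$ the \emph{curve} of $\alpha$. Along it $a$ and $b$ are non-increasing, with limits $\max(v_0,0)$ and $\max(-v_0,0)$. By Lemma \ref{lem:cone}, $\CT_{p,q}$ has no object of class $\alpha$ when $c<0$.

Call $\ell$ a \emph{wall} for $\alpha$ if the curve of a non-parallel class $\beta$ passes through the same point $(p,q)$, with $a(\beta)\leq a(\alpha)$ and $b(\beta)\leq b(\alpha)$ there. Walls depend only on $(v_0,v_1,v_2)$.

\begin{lemma}\label{lem:walls}
For any $\ell_1>0$ there are finitely many walls $\ell\geq\ell_1$. If $v_0(\alpha)=0$, there are none with $\ell>v_1(\alpha)$.
\end{lemma}
\begin{proof}
On a compact range of $\ell$ there are finitely many possibilities for $(v_0,v_1,v_2)(\beta)$, and curves of non-parallel classes meet at most once. If $v_0(\alpha)=0$ and $\ell>v_1(\alpha)$, then $a=b<1$. So $v_0(\beta)=0$ and $\beta$ is parallel to $\alpha$.

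If $v_0(\alpha)>0$, put $\mu=v_1(\alpha)/v_0(\alpha)$. Then $b=O(\ell^{-2})$, $q=\mu+O(\ell^{-1})$ and $v_0(\beta)$ is bounded. So \eqref{ab} gives $v_1(\beta)-\mu v_0(\beta)=O(\ell^{-1})$. For large $\ell$ this number is zero by discreteness. As both classes vanish on $(x-p)(x-q)$, they are parallel. The case $v_0(\alpha)<0$ is symmetric.
\end{proof}

\subsection{Wall-crossing formula for tilt stability}
Fix a point $(p,q)$ on the curve of $\alpha$. The slice $\CP_{(-\infty,p,q)}$ is not admissible, since it contains $\CO_{\pt}[-1]$, so we perturb it. Let $D$ be the finite set of summands of $\alpha$ in this slice that are not multiples of the point class. On $D$ the function $m=\langle-,x-y\rangle$ is positive. For $0<\eta_3\ll\eta_2\ll\eta_1\ll1$ and $u\in[-1,1]$, let $\sigma_u$ be given by
\[z=(x-y-\eta_2x^3)+i\big((x-p)(x-q)+\eta_3(u+\eta_1x^3)\big).\]
It orders the phases of summands by $(uv_0+\eta_1v_3)/(m-\eta_2v_3)$. This ratio is bounded on $D$ and equals $-\eta_1/\eta_2\ll0$ on $\CO_{\pt}[-1]$. Hence the $\sigma_u$-slice of any class in $D$ is some $\CP_t$ with $t\in T$, and is admissible. Moreover, semistable objects with class in $D$ have no quotient $\CO_{\pt}[-1]$, so they lie in $\CT_{p,q}$. Semistability can be tested on subobjects in $\CT_{p,q}$, because removing the part $Q[-1]$ of a subobject increases its phase.

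For $u=\mp1$ the order on $D$ is lexicographic in $(\mp v_0/m,\,v_3/m)$. The first entry is the tilt slope after a small increase, respectively decrease, of $\ell$. Thus the $\sigma_{\mp1}$-semistable objects of class $\beta\in D$ are the tilt semistable objects $E$ at the point $\ell\pm0$ of the curve of $\beta$ that satisfy
\begin{equation}\label{refine}
v_3(F)/m(F)\leq v_3(E)/m(E)
\end{equation}
for all short exact sequences $F\to E\to G$ of tilt semistable objects with parallel classes. This description does not involve the $\eta_j$ and is constant between walls. We denote the resulting $\eps$-invariant by $\J_\beta(\ell\pm0)$. Composing \eqref{WC} along $\sigma_u$ gives
\begin{equation}\label{tiltWC}
\J_\alpha(\ell-0)=\J_\alpha(\ell+0)+\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ l\geq2,\ \alpha_j\in D}}\tilde U(\underline\alpha)\,[\dots[\J_{\alpha_1}(\ell+0),\J_{\alpha_2}(\ell+0)],\dots,\J_{\alpha_l}(\ell+0)].
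\end{equation}
Parallel classes keep their order as $u$ varies, so there are no terms in which all the $\alpha_j$ are parallel. Two non-parallel classes exchange their order, so each such pair with sum $\alpha$ contributes exactly $\pm[\J_{\alpha_1},\J_{\alpha_2}]$.

\subsection{The limit $\ell\to\infty$}\label{sec:limit}
Write $\J_\alpha$ for the value of $\J_\alpha(\ell)$ beyond the last wall, and call $\alpha$ \emph{effective} if the corresponding stack is non-empty. The tilt semistable objects in this chamber are known; see \cite[Lemma 2.7]{BMS}, \cite{FT0}, \cite[Appendix A]{FT1} and \cite{To}.
\begin{enumerate}
\item If $v_0\geq0$, they are the sheaves that are semistable for the Hilbert polynomial without its constant term. Condition \eqref{refine} then singles out the Gieseker semistable sheaves. So $\J_\alpha$ has the lift $[M_\alpha]^{\inva}$.
\item If $v_0=-1$, they are the objects $L\otimes I^\vee[1]$, with $L$ a line bundle and $I$ a stable pair, and they are all stable. So $\J_\alpha$ has a stable pair class as its lift.
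\end{enumerate}
We will use two numerical facts.
\begin{enumerate}
\item[(F1)] Among effective classes with given $(v_0,v_1,v_2)$, the number $v_3$ is bounded above. Indeed, $c\geq0$ at a fixed $\ell$ beyond the last wall.
\item[(F2)] If $\pi$ is effective with $v_0=-1$ and $v_1=0$, then $v_2(\pi)\geq v_2(\CO[1])$, with equality only for $\pi=[\CO[1]]$. Indeed, the difference is $(2HC-HL^2)/H^3$, where $C$ is the curve class of $I$ and $H^2L=0$, and the Hodge index theorem applies.
\end{enumerate}

Apply \eqref{tiltWC} at every wall above a given $\ell_1$, discard the terms involving an empty stack, and repeat with each $\alpha_j$. The process ends, because $\Delta=ab\ell^2$ is discrete and non-negative, and $\Delta(\alpha_j)<\Delta(\alpha)$ when the $\alpha_j$ are not all parallel. So $\J_\alpha(\ell_1)$ is a finite sum over trees of iterated brackets of the elements $\J_\beta$ attached to the leaves.

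In these trees the edges follow the curves of their classes with $\ell$ increasing, and the leaves are effective. Along edges, $a$, $b$ and $p$ do not increase and $q$ does not decrease. At a vertex, $a$, $b$ and $c$ are additive and are non-negative on the outgoing edges.

\subsection{The Joyce--Song wall}
Fix an effective class $\alpha$ of rank $r\geq0$, and put $\alpha_n=\alpha-[\CO(-n)]$. All estimates are for $n\to\infty$ with $\alpha$ fixed.

\begin{lemma}\label{lem:two}
Suppose $\alpha_n=\beta+\pi$ with $\beta$ and $\pi$ effective, where $\beta$ has the same $v_0$ and $v_1$ as $\alpha$, and $v_2(\beta)=O(1)$. Then $\beta=\alpha$ for $n\gg0$.
\end{lemma}
\begin{proof}
We have $v(\pi(n))=v(\CO[1])+(0,0,e,e')$, where $e=v_2(\alpha)-v_2(\beta)$ takes finitely many values. By (F2) and (F1), $e\geq0$ and $e'$ is bounded above. Twisting back gives $v_3(\beta)=v_3(\alpha)-e'+3ne$, which is also bounded above by (F1). Hence $e=0$, and (F2) gives $\pi=-[\CO(-n)]$.
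\end{proof}

\begin{proposition}\label{prop:JS}
For $n\gg0$, the bracket $[\J_\alpha,\J_{-[\CO(-n)]}]$ is a Lie polynomial in elements $\J_\beta$ with
\begin{enumerate}
\item $-1\leq v_0(\beta)<r$, if $r>0$;
\item $v_0(\beta)=-1$, or $v_0(\beta)=0$ and $v_1(\beta)<v_1(\alpha)$, if $r=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The curve of $-[\CO(-n)]$ is given by $(p+n)(q+n)=3\gamma$ with $p\geq-n$. It meets the curve of $\alpha$ in one point, with parameter $\ell_0$, where $p=-n+O(n^{-1})$. This point lies on the curve of $\alpha_n$. By \eqref{ode}, the class $-[\CO(-n)]$ has $c=O(n)$ there.

We will find $\ell_1<\ell_0$, not a wall, where $c(\alpha_n)<0$. Then $\J_{\alpha_n}(\ell_1)=0$, and we expand this in trees. The tree with the two leaves $\alpha$ and $-[\CO(-n)]$ contributes $\pm[\J_\alpha,\J_{-[\CO(-n)]}]$. It remains to show that any tree with a leaf not of the stated kind is this one.

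\emph{The case $r>0$.} At $\ell_0=n+O(1)$ we have $q=v_1(\alpha)/r+O(n^{-1})$. Adding the contributions of $\alpha$ and $-[\CO(-n)]$ gives, for $\alpha_n$,
\[a=r+O(n^{-2}),\qquad b=1+O(n^{-2}),\qquad c=O(n),\qquad\Delta=rn^2+O(n).\]
So $dc/d\ell\geq n^2/4$ on $[\ell_0-1,\ell_0]$, and we can take $\ell_1=\ell_0-O(n^{-1})$. At the root $(p_1,q_1)$ we have
\[a<r+1,\qquad b<2,\qquad p_1=-n+O(n^{-1}),\qquad q_1=v_1(\alpha)/r+O(n^{-1}).\]
Therefore the positive ranks of the leaves add up to at most $r$, and the negative ranks to at least $-1$.

Suppose a leaf $\beta$ has rank $r$. Since $\alpha_n$ has rank $r-1$, there is one leaf $\pi$ of rank $-1$, and all other leaves have rank 0 and $v_1>0$. By \eqref{ab},
\[v_1(\beta)\geq rq_1=v_1(\alpha)+O(n^{-1}),\qquad v_1(\pi)\geq-p_1=n+O(n^{-1}).\]
By discreteness $v_1(\beta)\geq v_1(\alpha)$ and $v_1(\pi)\geq n$. As $v_1(\alpha_n)=v_1(\alpha)+n$, both are equalities and there are no other leaves. At the only vertex we have $p\geq-v_1(\pi)=-n$ and $q\geq q_1$, so
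\[0\leq\Delta(\beta)=(v_1(\beta)-rp)(v_1(\beta)-rq)=O(1).\]
Thus $v_2(\beta)=O(1)$ and Lemma \ref{lem:two} applies.

\emph{The case $r=0$.} Put $d=v_1(\alpha)>0$. Now $\ell_0=2n+O(1)$, and $\alpha_n$ has rank $-1$ and $\Delta(\alpha_n)=2dn+O(1)$. For $\ell\geq n$ it has $a=O(n^{-1})$. A class of rank 0 has $dc/d\ell=v_1\ell/2$, so $c(\alpha)=dn^2+O(n)$ at $\ell_0$. Write $c_n(\ell)$ for the function $c$ of $\alpha_n$. By \eqref{ode},
\begin{equation}\label{cn}
c_n(\ell)=2dn\ell-3dn^2+O(n)\qquad\text{for }n\leq\ell\leq3n.
\end{equation}
So we can take $\ell_1\in[n,n+1]$.

Every edge has $a<1$, hence rank at most 0. Edges of rank 0 do not split, by Lemma \ref{lem:walls}. So a tree consists of a trunk of rank $-1$ edges, ending in a leaf $\pi$, and of leaves $\beta_j$ of rank 0 attached to the trunk at parameters $\ell^{(j)}\geq n$. Put $d_j=v_1(\beta_j)$, so that $a(\beta_j)=d_j/\ell^{(j)}$ at the vertex. On the trunk $\Delta=a(a+1)\ell^2$, and splitting off $\beta_j$ lowers this by at least $d_j\ell^{(j)}$. Hence
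\begin{equation}\label{budget}
\Delta(\pi)+\sum_jd_j\ell^{(j)}\leq2dn+O(1).
\end{equation}
At each $\ell$, the value of $a$ on the trunk is at most its value for $\alpha_n$. The derivative $dc/d\ell=\ell^2a(a+1)/(2a+1)$ increases with $a$, and $c$ does not increase when the trunk passes a vertex. So $c\leq c_n$ along the trunk, and in particular $c(\beta_j)\leq c_n$ at $\ell^{(j)}$.

Suppose a leaf $\beta$ of rank 0, attached at $\ell$, has $d'=v_1(\beta)\geq d$. By \eqref{budget}, $d'=O(1)$ and $\ell\leq2n+O(1)$. The class $\beta$ is effective and has no walls above $d'$, so its function $c$ is non-negative at $d'$. Integrating up to $\ell$ gives
\[\tfrac14d\ell^2-O(1)\leq\tfrac14d'(\ell^2-d'^2)\leq c(\beta)\leq c_n(\ell).\]
By \eqref{cn} this says $(2n-\ell)(6n-\ell)\leq O(n)$, so $\ell\geq2n-O(1)$. Returning to \eqref{budget}, we find that $d'=d$, that there is no other leaf of rank 0, and that $\Delta(\pi)=O(1)$. Since $\Delta(\pi)=3\gamma+v_2(\alpha)-v_2(\beta)$, Lemma \ref{lem:two} applies again.
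\end{proof}

\subsection{Reduction to rank 1}
Let $\mathfrak g$, $\mathfrak g_{\rm DT}$ and $\mathfrak g_{\rm PT}$ be the Lie subalgebras of $\check V_0$ generated by the $e^{\pm[\CO(k)]}$ together with the collections (1), (2) and (3) of Theorem \ref{A}, respectively.

\begin{theorem}\label{thm:rank}
For every smooth Fano 3-fold, $\mathfrak g=\mathfrak g_{\rm DT}=\mathfrak g_{\rm PT}$.
\end{theorem}
\begin{proof}
Let $L=\CO(k)$. Since $\chi_{\sym}(L,L)=2$, the elements $e^{\pm[L]}$ generate a copy of $\mathfrak{sl}_2$, for which the $\beta$-component of $\check V_0$ has weight $\chi_{\sym}(L,\beta)$. That component is zero when $\chi(\beta,\beta)>1$, so $e^{\pm[L]}$ act locally nilpotently. Hence $\check V_0/\mathfrak g_{\rm PT}$ and $\check V_0/\mathfrak g_{\rm DT}$ are sums of finite-dimensional $\mathfrak{sl}_2$-modules. On them $e^{-[L]}$ is injective in positive weights and $e^{[L]}$ is injective in negative weights. By Serre duality,
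\begin{equation}\label{weight}
\chi_{\sym}(\CO(k),\alpha)=\chi(\alpha(-k))-\chi(\alpha(-k-\iota)).
\end{equation}

All the elements in Proposition \ref{prop:JS} have lifts, by Section \ref{sec:limit}, so the same identity holds in $\check V_0$. We argue by induction, first on $v_1$ in rank 0 and then on the rank. The proposition gives $[[M_\alpha]^{\inva},e^{-[\CO(-n)]}]\in\mathfrak g_{\rm PT}$. The weight \eqref{weight} is positive for $k=-n\ll0$, so $[M_\alpha]^{\inva}\in\mathfrak g_{\rm PT}$. This proves $\mathfrak g_{\rm DT}\subset\mathfrak g\subset\mathfrak g_{\rm PT}$.

For the remaining inclusion, consider the involution $v\mapsto(-v_0,v_1,-v_2,v_3)$. It sends $(p,q,a,b,c)$ to $(-q,-p,b,a,c)$ and $-[\CO(-n)]$ to $[\CO(n)]$. It preserves everything used in the proof of Proposition \ref{prop:JS}, except the equality case of (F2). The analog of (F2) says that an effective class with $v_0=1$ and $v_1=0$ has $v_2\leq v_2(\CO)$, with equality only for ideal sheaves of finite subschemes.

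Let $\alpha$ be effective of rank $0$ or $-1$, and apply the mirrored proof to $\alpha+[\CO(n)]$. It expresses $[\J_\alpha,\J_{[\CO(n)]}]$ as a sum of brackets
\[\pm[\J_{\alpha+j[\pt]},\J_{[\CO(n)]-j[\pt]}],\qquad j\geq1,\]
and a Lie polynomial in elements $\J_\beta$ of rank 1 or 0. If $\alpha$ has rank 0, those of rank 0 satisfy $v_1(\beta)<v_1(\alpha)$. The weight \eqref{weight} is negative for $k=n\gg0$. We now treat rank 0 by induction on $v_1$ and then rank $-1$, each time using a descending induction on $v_3$, which (F1) allows. This gives $\mathfrak g_{\rm PT}\subset\mathfrak g_{\rm DT}$.
\end{proof}

\section{Reduction to the Kuznetsov component}

From now on $X$ has Picard rank 1. So $\Gamma=0$ and a class is determined by $v$.

\subsection{Line bundles}
Part (2) below is a form of the Serre duality argument used in \cite{Li19}.

\begin{lemma}\label{lem:line}
Let $k\in\BZ$.
\begin{enumerate}
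\item For every $\sigma\in\mathfrak S$, the bundle $\CO(k)$ is stable of phase $\varphi(k)$.
\item If $k-\iota<t_1$ and $t_3<k$, then $\RHom(\CO(k),-)$ is concentrated in degree 0 on $\CA_t$ and vanishes on $\CP_t$.
\item For every $\sigma\in\mathfrak S$, a semistable object with class in $\BZ[\CO(k)]$ is a shift of some $\CO(k)^{\oplus n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be semistable with class in $\BZ\,\ev_k$. After a rotation and a shift it lies in some $\CP_t$, and then $k$ is one of the $t_j$. So its class spans an extremal ray of the cone in Lemma \ref{lem:cone}, and its stable factors have proportional classes. Semistability of $E$ is therefore open as well as closed, and holds on all of $\mathfrak S$. This applies to $\CO(k)\in\CT_{p,k}$, which is stable because its class is primitive. Its phase is $\varphi(k)$ by continuity, which proves (1).

In (2), both $\CO(k)$ and $\CO(k-\iota)[3]$ have phase in $(0,1)$. For $E\in\CA_t$ the group
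\[\Hom(\CO(k),E[j])=\Hom(E[j],\CO(k-\iota)[3])^*\]
thus vanishes for $j\neq0$. It also vanishes for $j=0$ if $E$ has phase 1.

For (3), move to a point as in (2) and shift $E$ so that its phase is $\varphi(k)$. Each stable factor $F$ has $\dim\Hom(\CO(k),F)=\chi(\CO(k),F)>0$, so it is $\CO(k)$. Finally, $\CO(k)$ has no self-extensions.
\end{proof}

\begin{corollary}\label{cor:restrict}
Let $\sigma\in\mathfrak S$ lie over $t\in(-1,0)^3$. Then $\CP_t\subset\CK$, and $\sigma$ restricts to a Bridgeland stability condition on $\CK$. Every $\sigma$-semistable object whose class comes from $\CK$ lies in $\CK$.
\end{corollary}
\begin{proof}
The functors $\RHom(\CO(k),-)$ for $0\leq k<\iota$ are $t$-exact for $\CA_t$. So their common kernel $\CK$ contains the cohomology objects of its objects, and $\CK\cap\CA_t$ is closed under subquotients. Hence $\CK$ contains the Harder--Narasimhan factors of its objects. An object $E\in\CA_t$ lies in $\CK$ as soon as the numbers $\chi(\CO(k),E)$ vanish.
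\end{proof}

A \emph{Kuznetsov class} is the $\eps$-invariant of a class from $\CK$ in an admissible slice of such a $\sigma$. By the corollary it is defined by Bridgeland moduli stacks of $\CK$. Stability conditions on Kuznetsov components were first constructed in \cite{BLMS} by another method; we do not need a comparison.

\begin{theorem}\label{thm:ku}
For every $t\in T$ and every $\alpha$, the element $\eps_\alpha(t)$ is a Lie polynomial in the classes of the points $\CO(k)[j]$ and in twists of Kuznetsov classes by line bundles.
\end{theorem}

Each $\J_\alpha$ is of the form $\eps_\alpha(t)$, so this includes Theorem \ref{B}.

\subsection{Varying the weight of sections}
Put $\rho=\chi(\CO,-)$. Suppose that $-1<t_1<t_2<0$. Then there is $t^0\in(-1,0)^3$ such that $t^0$ and $t$ interlace. So $\CP_t\subset\CA_{t^0}$, and Lemma \ref{lem:line} gives
\begin{equation}\label{rho}
\rho\geq0\quad\text{on }\CP_t .
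\end{equation}

\begin{proposition}\label{prop:bradlow}
Fix $R\geq0$ and compact intervals $I_1\subset(-1,0)$ and $I_3\subset[0,1)$. For all sufficiently small $\eta>0$, Theorem \ref{thm:ku} holds at every $t\in I_1\times\{-\eta\}\times I_3$ for every class $\alpha$ with $\rho(\alpha)\leq R$.
\end{proposition}
\begin{proof}
Choose $-1<y_1<y_2<0$ with $I_1\subset(y_1,y_2)$, and put $t^0=(y_1,y_2,-\eta/2)$. Let $\sigma$ be given by $z=-f_t+if_{t^0}$, with heart $\CA=\CA_{t^0}$, and put $d=\Im Z$. On $\CA$ the function $\rho=\dim\Hom(\CO,-)$ is additive. It vanishes on the slices of phase near 0 or 1, by Lemma \ref{lem:line}. So the support property gives $0\leq\rho\leq Cd$ on $\CA$ for some $C$.

In particular $\rho\leq C|Z-u\rho|$ on $\CA$ for every real $u$. We can therefore apply Bridgeland's deformation theorem \cite{Br} in steps of uniform size. It shows that $(Z-u\rho,\CA)$ lies in $\Stab^\circ$ for all $u\geq0$. The associated slope is
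\[\mu_u=\frac{\langle-,f_t\rangle+u\rho}{d}.\]
The category $\CP_t$ consists of the $\mu_0$-semistable objects of slope 0. More generally, those of slope $s<1$ form $\CP_{t(s)}$, where $t(s)$ is the triple of roots of $f_t-sf_{t^0}$.

By compactness there is $s_0\in(0,1)$, independent of $t$ and of small $\eta$, such that $t(s_0)<t^0+1$. Suppose $E$ is $\mu_u$-semistable of slope at most $s_0$, with $u\geq0$. Its subobjects satisfy $\mu_0\leq\mu_u\leq s_0$, so
\begin{equation}\label{window}
E\in\CD_{t^0}^{>0}\cap\CD_{t(s_0)}^{\leq0}.
\end{equation}
By Lemma \ref{lem:ext}, all these slices are admissible.

The object $\CO$ is $\mu_u$-stable for every $u\geq0$. Indeed, it is $\mu_0$-stable, and a non-zero quotient $Q$ has $\rho(Q)=1$ and $d(Q)\leq d(\CO)$. Define $u_1$ by $\mu_{u_1}(\CO)=s_0$. Then
\[0<u_1=s_0f_{t^0}(0)-f_t(0)=O(\eta).\]

\begin{claim}
There is $d_0>0$, independent of $t$ and of small $\eta$, with the following property. If $0\leq u\leq u_1$, and $E$ is $\mu_u$-semistable with slope in $[0,s_0]$ and $\rho(E)\leq R$, then $d(E)\geq d_0$ or $[E]\in\BZ[\CO]$.
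\end{claim}

Suppose not, and take a sequence of counterexamples with $\eta\to0$ and $d(E)\to0$. Then $\langle E,f_t\rangle=\mu_u(E)d(E)-u\rho(E)\to0$, so $Z(E)\to0$. By \eqref{window}, the $\mu_0$-Harder--Narasimhan factors $E_j$ have central charges in a fixed sector of angle less than $\pi$. Hence $\sum|Z(E_j)|\to0$. Applying Lemma \ref{lem:cone} to each $E_j$, we obtain
\[[E]=\sum_lc_l\,\ev_{x_l},\qquad x_l\in(-1,1),\qquad\sum_l|c_l|\,|z(x_l)|=\sum_j|Z(E_j)|\to0 .\]
At $\eta=0$ we have $z=x\big(-(x-t_1)(x-t_3)+i(x-y_1)(x-y_2)\big)$, and the second factor has no real zero. So $z$ has a zero $\zeta\to0$, and $|z(x)|/|x-\zeta|$ is uniformly bounded below on $\BR$. It follows that
\[v_{k+1}(E)-\zeta v_k(E)=\langle E,x^k(x-\zeta)\rangle\to0\qquad\text{for }k=0,1,2.\]
Now $\rho(E)$ is bounded, and it equals $v_0$ plus a fixed linear combination of $v_1,v_2,v_3$. Therefore $v_0(E)$ is bounded and $v_1,v_2,v_3\to0$. By discreteness they eventually vanish, so $[E]\in\BZ[\CO]$. This contradiction proves the claim.

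We apply Lemma \ref{lem:flow} on $\Omega=\{u\geq0,\ s<s_0\}$ to the central charges $d+i(\langle-,f_t\rangle+u\rho-sd)$. The slice of phase 0 at $(u,s)$ consists of the $\mu_u$-semistable objects of slope $s$. We stop edges with class in $\BZ[\CO]$ at once, and all other edges at $u=u_1$. Every class in a tree has $0\leq\rho\leq R$, and its trajectory has $ds/du=\rho/d$. By the claim, the trees stay in the region $0\leq s\leq u_1R/d_0$, and $u_1R/d_0<s_0$ for small $\eta$. It remains to identify the leaves.

Consider a semistable object of class $n[\CO]$ with $n\leq R$. Its stable factors have $d\leq Rf_{t^0}(0)<d_0$, so their classes lie in $\BZ[\CO]$. Each of them receives a non-zero map from the stable object $\CO$ of the same slope. So the object is $\CO^{\oplus n}$, and Theorem \ref{thm:KM}(4) applies.

At $u=u_1$, a semistable object $E$ of slope $s<s_0=\mu_{u_1}(\CO)$ has $\rho(E)=0$. Then $\rho$ vanishes on all subobjects of objects of this class, so for them $\mu_{u_1}$-stability is $\mu_0$-stability. Thus $E\in\CP_{t(s)}$ with $t(s)\in(-1,1)^3$. By Lemma \ref{lem:line}, $E$ is also orthogonal to $\CO(k)$ for $0<k<\iota$. Hence $E\in\CK$, and the leaf is a Kuznetsov class.
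\end{proof}

\subsection{Proof of Theorem \ref{thm:ku}}
\emph{Step 1: we may assume $t_3-t_1<1$.} Start at a point $t^*\in T$ and use the family
\begin{equation}\label{inward}
t(u,s)=(1-u)\,t^*+s\,(1,1,1).
\end{equation}
The derivatives $dt_j/du$ along a trajectory decrease with $j$. So \eqref{velocity} gives $dt_1/du\geq0\geq dt_3/du$, and all trees stay in $[t_1^*,t_3^*]^3$. Stop them at a fixed $u<1$ with $(1-u)(t_3^*-t_1^*)<1$, and apply Lemma \ref{lem:flow}.

\emph{Step 2: we may assume that no $t_j$ is an integer.} Use \eqref{WC} to pass to a generic nearby $\sigma'$. By Lemma \ref{lem:line}(1), the slice of a summand $\beta$ then has a coordinate equal to $k\in\BZ$ only if $\beta\in\BZ[\CO(k)]$. That case is covered by Lemma \ref{lem:line}(3) and Theorem \ref{thm:KM}(4).

After twisting by a line bundle, either $t\in(-1,0)^3$, or $-1<t_1<0<t_3<1$ and $t_2\neq0$. In the first case Corollary \ref{cor:restrict} applies.

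\emph{Step 3: the case $t_2<0$.} Call the starting point $t^*$ again, and put $R=\rho(\alpha)$. Fix $\theta>0$ with $t_1^*-2\theta>-1$, and use the family
\[t(u,s)=t^*+u\,(0,1,0)+s\,(\theta,1,1).\]
By \eqref{velocity}, trajectories satisfy $-1\leq ds/du\leq0$. So $t_2$ does not decrease, $t_3$ does not increase, $t_3-t_2$ decreases at unit speed, and $t_1$ stays in $I_1=[t_1^*-2\theta,t_1^*]$. Take $\eta<|t_2^*|$ as in Proposition \ref{prop:bradlow}, with $I_3=[0,t_3^*]$. Stop the edges when $t_2=-\eta$ or $t_3-t_2=\eta/2$, and apply Lemma \ref{lem:flow}.

By \eqref{rho}, all classes in the trees have $\rho\leq R$. A leaf with $t_3<0$ is a Kuznetsov class. A leaf with $t_3\geq0$ has $t_2=-\eta$, and Proposition \ref{prop:bradlow} applies to it.

\emph{Step 4: the case $t_2>0$.} Step 3 and Proposition \ref{prop:bradlow} use the family $\mathfrak S$ only through Lemmas \ref{lem:cone}, \ref{lem:ext} and \ref{lem:line}. These are unchanged if we reverse all arrows and phases and replace $x$ by $-x$. So the same argument applies with $t^0\in(0,1)^3$, the heart $\CP_\sigma[-1,0)$, and the exact functor $\Hom(-,\CO[2])$ in place of $\Hom(\CO,-)$. The leaves are $\CO[2]$ and classes of objects in
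\[{}^\perp\CO\cap\langle\CO(1),\dots,\CO(\iota-1)\rangle^\perp=\CK\otimes\CO(1).\]
This completes the proof.\qed

\section{Projective space and three other 3-folds}

\subsection{The generators}
\begin{theorem}\label{thm:examples}
Let $X$ be $\BP^3$, a quadric, $V_5$ or $V_4$. Then every $\eps_\alpha(t)$ has a homological lift, and this lift is a Lie polynomial in the generators listed in Theorem \ref{C}.

For $\BP^3$ it is computed by applying \eqref{WC} along the flow \eqref{inward}, with the following initial data: if $t_3-t_1<1$, the only non-zero lifts are $e^{(-1)^{3-j}[\CO(k)]}$, on the plane $t_j=k$.
\end{theorem}
\begin{proof}
Let $X=\BP^3$ and $t_3-t_1<1$. If $[t_1,t_3]$ contains no integer, then $\CP_t$ is orthogonal to four consecutive line bundles by Lemma \ref{lem:line}, so it is zero. If the interval contains $k$, then $\CP_t$ is orthogonal to $\CO(k+1)$, $\CO(k+2)$ and $\CO(k+3)$, so it consists of sums of shifts of $\CO(k)$. Lemma \ref{lem:line}(1) now gives the initial data, and Step 1 above gives the recursion. It can be carried out numerically: by Lemma \ref{lem:cone} and the proof of Lemma \ref{lem:flow}, only finitely many lattice points can occur as classes in a tree.

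In the other cases we identify the Kuznetsov classes. For the quadric, $\CK$ is generated by the spinor bundle \cite{Ka}, and Theorem \ref{thm:KM}(4) applies.

For $V_5$, the category $\CK$ is the derived category of the Kronecker quiver with three arrows \cite{Or}. By \cite{Ma07}, after a rotation the heart of any stability condition on it is generated by two exceptional objects. If this heart is semisimple, a small perturbation separates their phases. Otherwise it is the category of Kronecker modules, which is hereditary, and we cross to the chamber where only the two simple modules are stable. In both cases the Kuznetsov classes are Lie polynomials in two exceptional objects.

For $V_4$ we have $\CK\simeq D^b(C)$ with $C$ of genus 2 \cite{BO}. Every numerical stability condition on $D^b(C)$ is slope stability up to the action of $\widetilde{\mathrm{GL}}{}^+_2(\BR)$ \cite{Ma07}. So the Kuznetsov classes have as lifts the images of Joyce's classes of semistable sheaves on $C$, up to shift.

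The result follows from Theorem \ref{thm:ku} and Theorem \ref{thm:KM}(2).
\end{proof}

\begin{example}
On $\BP^3$ we have $\chi_{\sym}(\CO(k),\CO(k'))=2+2(k-k')^2$. Let $\beta_j=\epsilon_j[\CO(k_j)]$ with $\epsilon_j=\pm1$. The formula for products of lattice vertex operators shows that the integral of a weight 0 descendent $D$ against $[e^{\beta_1},[\dots,[e^{\beta_{l-1}},e^{\beta_l}]\dots]]$ is
\[\pm\operatorname{Res}_{z_1}\cdots\operatorname{Res}_{z_{l-1}}\ \prod_{j<j'}(z_j-z_{j'})^{2\epsilon_j\epsilon_{j'}(1+(k_j-k_{j'})^2)}\ D\Big(\ch=\sum_j\epsilon_je^{z_j+k_jH}\Big).\]
Here $z_l=0$, and the product is expanded in the region $|z_1|\gg\dots\gg|z_{l-1}|$. So every descendent invariant of torsion-free sheaves or of stable pairs on $\BP^3$ is a finite rational combination of such residues.

For instance, the ideal sheaves of lines have class $2[\CO(-1)]-[\CO(-2)]$. They form the moduli space of Kronecker modules $\CO(-2)\to\CO(-1)^{\oplus2}$, whose class is $\pm\frac12[e^{[\CO(-1)]},[e^{[\CO(-1)]},e^{-[\CO(-2)]}]]$. The number of lines meeting four general lines appears as
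\[-\tfrac12\operatorname{Res}_{z_1}\operatorname{Res}_{z_2}\frac{(z_1-z_2)^2(z_1+z_2)^4}{z_1^4z_2^4}=2.\]
\end{example}

\subsection{Virasoro constraints}
\begin{corollary}\label{cor:vir}
On the 3-folds of Theorem \ref{thm:examples}, the Virasoro constraints of \cite{BLM} hold for Gieseker semistable sheaves of dimension at least 2, for stable pairs, and for the lifts of all $\eps_\alpha(t)$ with $t\in T$.
\end{corollary}
\begin{proof}
These 3-folds are rational. So by \cite[Sections 3.4 and 4.4]{BLM}, the constraints say that the class is a primary state, and the primary states form a Lie subalgebra. The class $e^{[E]}$ of an exceptional object is primary for degree reasons.

Joyce's classes on a curve are primary by \cite[Theorem A and Appendix A]{BLM}. A fully faithful Fourier--Mukai functor preserves the Mukai pairing and the grading of Hodge cohomology by $p-q$. Hence the map it induces on descendent algebras commutes with the Virasoro operators, and the generators for $V_4$ are primary.

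Finally, dualizing the universal complex multiplies the operator $\mathsf L_k$ by $(-1)^k$. So the constraints for $\mathbb I^\vee[1]$ are equivalent to those for $\mathbb I$.
\end{proof}

\end{document}
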